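\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vect}{\operatorname{vec}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bo}{\mathbf{1}}

\begin{document}
\title{Linear maps preserving $(p,k)$-norms and other unitarily invariant norms of tensor products of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m,n\ge2$ and $1\le p<\infty$. For a compact set $C$ of nonzero, nonnegative, nonincreasing weight vectors, consider the norm
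$$\|X\|_{C,p}=\max_{c\in C}\Big[\sum_i c_is_i^p(X)\Big]^{1/p}$$
on $M_{mn}$, and suppose that it is not a multiple of the Frobenius norm. We prove that if $p>2$ or $C$ is finite, then every linear map preserving the norm of all tensor products $A\otimes B$ is a unitary equivalence composed with partial transpositions. This covers all $(p,k)$-norms other than the Frobenius norm, and settles the range $1<p\le2$ left open by Huang, Sze and Zheng. The threshold is sharp: for all $m,n\ge 2$ and $1\le p\le2$, the conclusion fails for some infinite $C$. Thus it does not extend to all non-Frobenius unitarily invariant norms, although it holds for a dense $G_\delta$ set of them. All the results hold for multipartite systems.
\end{abstract}

\section{Introduction}

We write $M_{m,n}$ for the space of $m\times n$ complex matrices and $M_n$ for $M_{n,n}$. The matrix units are denoted by $E_{ij}$, the standard unit vectors by $e_i$, and the tensor (Kronecker) product by $A\otimes B$. The singular values of $X\in M_N$ are $s_1(X)\ge\cdots\ge s_N(X)$, and its Frobenius and trace norms are $\|X\|_F$ and $\|X\|_{\rm tr}$.

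For $1\le p<\infty$ and $1\le k\le N$, the $(p,k)$-norm is
$$\|X\|_{(p,k)}=\Big[\sum_{i=1}^ks_i^p(X)\Big]^{1/p}.$$
It belongs to a much larger family. A \emph{weight} is a nonzero vector $c\in\mathbb R^N$ with $c_1\ge\cdots\ge c_N\ge0$, and a \emph{weight set} is a nonempty compact set $C$ of weights. Put
$$\|X\|_{c,p}=\Big[\sum_{i=1}^Nc_is_i^p(X)\Big]^{1/p}\quad\hbox{and}\quad \|X\|_{C,p}=\max_{c\in C}\|X\|_{c,p}.$$
These are unitarily invariant norms, and every unitarily invariant norm equals $\|\cdot\|_{C,1}$ for some weight set $C$; see \cite[Section 3.5]{HJ}. Consequently the norms $\|\cdot\|_{C,p}$ are exactly the norms $X\mapsto\|(X^*X)^{p/2}\|^{1/p}$ with $\|\cdot\|$ unitarily invariant. The $(p,k)$-norm comes from the single weight $(1,\ldots,1,0,\ldots,0)$ with $k$ ones.

The linear isometries of these norms are well understood. If a unitarily invariant norm on $M_N$ is not a multiple of the Frobenius norm, then its linear isometries are the maps $X\mapsto UXV$ and $X\mapsto UX^TV$ with $U,V$ unitary; see Sourour \cite{S} and Li and Tsing \cite{LT}. Less is known when the norm is preserved only on tensor products, that is, when $\phi:M_{mn}\to M_{mn}$ is linear and
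\begin{equation}\label{pres}
\|\phi(A\otimes B)\|=\|A\otimes B\|\quad\hbox{for all }A\in M_m\hbox{ and }B\in M_n.
\end{equation}
Such maps need not preserve the set of tensor products, and they are not assumed to be invertible.

Fo\v sner, Huang, Li and Sze \cite{FHLS} solved (\ref{pres}) for the Ky Fan norms and for the Schatten $p$-norms with $p\ne2$. They found that $\phi$ is a unitary equivalence composed with partial transpositions. Zheng's thesis \cite{Z} treats the $\gamma$-norms, which are weighted sums of singular values. Huang, Sze and Zheng \cite{HSZ} obtained the same form for the $(p,k)$-norms with $p>2$. They showed that the eigenvalue inequality behind their proof has no analogue for smaller exponents, and left the range $1<p\le2$ open. Maps sending tensor products of rank one matrices to rank one matrices were described by Huang, Shi and Sze \cite{HSS}, using a theorem of Westwick \cite{W}. We use that description in the last step of our proofs.

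In this paper we solve (\ref{pres}) for every non-Frobenius norm $\|\cdot\|_{C,p}$ such that $p>2$ or $C$ is finite. This includes the norms in \cite{FHLS,HSZ,Z} and all the remaining $(p,k)$-norms. In view of Sourour's theorem, one might expect the same answer for every non-Frobenius unitarily invariant norm. We show that this is false in all dimensions, and that $p>2$ is the exact range in which no restriction on $C$ is needed. Section 2 contains the bipartite statements, the counterexample and two perturbation lemmas. The proof of the characterization is the same for any number of factors, and it is completed in Section 3.

\section{Bipartite system}

Our main result reads as follows in the case of two factors.

\begin{theorem}\label{T1}
Let $m,n\ge2$, let $1\le p<\infty$, and let $C\subset\mathbb R^{mn}$ be a weight set such that $\|\cdot\|_{C,p}$ is not a multiple of the Frobenius norm. Suppose that $p>2$ or that $C$ is finite. Then a linear map $\phi:M_{mn}\to M_{mn}$ satisfies (\ref{pres}) for the norm $\|\cdot\|_{C,p}$ if and only if there are unitary $U,V\in M_{mn}$ such that
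\begin{equation}\label{form}
\phi(A\otimes B)=U(\varphi_1(A)\otimes\varphi_2(B))V\quad\hbox{for all }A\in M_m\hbox{ and }B\in M_n,
\end{equation}
where each $\varphi_t$ is the identity or the transposition.
\end{theorem}

\begin{corollary}\label{C1}
Let $1\le p<\infty$ and $1\le k\le mn$ with $(p,k)\ne(2,mn)$. The linear maps preserving the $(p,k)$-norm of all tensor products are exactly the maps (\ref{form}).
\end{corollary}

The excluded pair gives the Frobenius norm, which is preserved by every unitary operator on the Hilbert space $M_{mn}$. The next theorem shows that the alternative ``$p>2$ or $C$ is finite'' cannot be removed for any $p\le2$.

\begin{theorem}\label{T2}
Let $m,n\ge2$. Define
\begin{equation}\label{nu}
\nu(X)=\Big(\|X\|_F^2-\|X^{-1}\|_F^{-2}\Big)^{1/2}\quad\hbox{for }X\in M_{mn},
\end{equation}
where the second term is zero if $X$ is singular.
\begin{itemize}
\item[\rm(a)] For every $1\le p\le2$ there is a weight set $C$ with $\nu=\|\cdot\|_{C,p}$. The norm $\nu$ is not a multiple of the Frobenius norm, even on tensor products.
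\item[\rm(b)] Let $W=I_{mn}-2E_{11}\otimes E_{11}$. The linear map determined by
\begin{equation}\label{twist}
\phi_0(A\otimes B)=(A\otimes I_n)\,W\,(I_m\otimes B)
\end{equation}
is bijective and satisfies (\ref{pres}) for $\nu$, but it is not of the form (\ref{form}).
\end{itemize}
\end{theorem}

To prove Theorem \ref{T1} for $p<2$, we need two lemmas on matrix pencils. We use the following standard facts \cite[Chapter 3]{HJ}. First, $\|XY\|_{\rm tr}\le\sum_is_i(X)s_i(Y)$. Second, $\re\tr X\le\|X\|_{\rm tr}$, with equality exactly when $X$ is positive semidefinite.

Unit vectors $u,v$ form a \emph{leading pair} of a nonzero matrix $T$ if $Tv=s_1(T)u$ and $T^*u=s_1(T)v$. The first lemma is a form of the complex uniform convexity of the trace norm, which is due to Haagerup (see \cite{DGT}). We give a direct proof.

\begin{lemma}\label{L1}
Let $c$ be a weight and let $T,S\in M_N$ with $T\ne0$. Suppose
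$$\|T+zS\|_{c,1}\le\|T\|_{c,1}+o(|z|^2)\quad\hbox{as }z\to0\hbox{ in }\mathbb C.$$
Then $Sv=0$ and $S^*u=0$ for every leading pair $(u,v)$ of $T$.
\end{lemma}

\begin{proof}
We may assume that $T=\diag(s_1(T),\ldots,s_N(T))$ and $u=v=e_1$. Let $G=\diag(c)$, $A=TG$ and $B=SG$. Since $\|XG\|_{\rm tr}\le\|X\|_{c,1}$, with equality for $X=T$, we have
$$\|A+zB\|_{\rm tr}^2\le\|A\|_{\rm tr}^2+o(|z|^2).$$
The second compound matrix $\wedge^2Y$ has singular values $s_i(Y)s_j(Y)$, $i<j$. Hence
$$\|Y\|_{\rm tr}^2=\|Y\|_F^2+2\|{\wedge^2Y}\|_{\rm tr}.$$
Let $t>0$ and average over the four points $z$ with $z^4=t^4$. The mean of $\|A+zB\|_F^2$ is $\|A\|_F^2+t^2\|B\|_F^2$. The mean of the quadratic polynomial $\wedge^2(A+zB)$ is $\wedge^2A$. By the triangle inequality, the mean of $\|A+zB\|_{\rm tr}^2$ is therefore at least $\|A\|_{\rm tr}^2+t^2\|B\|_F^2$. Thus $B=0$, and $c_1>0$ gives $Se_1=0$. The same argument applied to $T^*$ and $S^*$ gives $S^*e_1=0$.
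\end{proof}

\begin{lemma}\label{L2}
Let $1\le p<2$, let $C$ be a finite weight set, and let $T,S\in M_N$ with $T\neq0$. Suppose there are real numbers $a,b$ and $\varepsilon>0$ such that
\begin{equation}\label{cusp}
\|T+zS\|_{C,p}^p=a+b|z|^p\quad\hbox{for all }z\in\mathbb C\hbox{ with }|z|<\varepsilon.
\end{equation}
Then $Sv=0$ and $S^*u=0$ for every leading pair $(u,v)$ of $T$.
\end{lemma}

\begin{proof}
Write $X(z)=T+zS$.

\medskip\noindent\textit{Case 1.} Suppose $1<p<2$. Let $\rho=\rank T$. We may assume that $T=T_1\oplus0$ with $T_1\in M_\rho$ invertible, and we partition $S=[S_{ij}]$ accordingly. Block elimination gives
$$X(z)=(I+O(|z|))\big[(T_1+zS_{11})\oplus(zS_{22}+O(|z|^2))\big](I+O(|z|)).$$
Hence $s_{\rho+i}(X(z))=|z|s_i(S_{22})+O(|z|^2)$ for $1\le i\le N-\rho$. For each $c\in C$ it follows that
\begin{equation}\label{split}
\|X(z)\|_{c,p}^p=f_c(z)+b_c|z|^p+O(|z|^{p+1}),
\end{equation}
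where
$$f_c(z)=\sum_{i=1}^{\rho}c_is_i^p(X(z))\quad\hbox{and}\quad b_c=\sum_{i=1}^{N-\rho}c_{\rho+i}s_i^p(S_{22}).$$
By Rellich's theorem \cite[Chapter II, \S6]{K}, the eigenvalues of the Hermitian pencil
$\left[\begin{smallmatrix}0&X(t)\\X(t)^*&0\end{smallmatrix}\right]$
can be enumerated as analytic functions of $t\in\mathbb R$. So, for small $t\ge0$, each $s_i(X(t))$ agrees with a function analytic at $0$. In particular, $f_c(t)=f_c(0)+\alpha_ct+O(t^2)$ as $t\downarrow0$, for some $\alpha_c\in\mathbb R$.

Since $C$ is finite, some $c\in C$ attains the maximum defining $\|X(t)\|_{C,p}$ along a sequence $t\downarrow0$. Along that sequence,
$$f_c(0)+\alpha_ct+b_ct^p+O(t^2)=a+bt^p.$$
As $1<p<2$, we obtain $f_c(0)=a$, $\alpha_c=0$ and $b_c=b$. Now (\ref{cusp}) and (\ref{split}) give, for complex $z$,
$$f_c(z)\le f_c(0)+O(|z|^{p+1})=f_c(0)+o(|z|^2).$$
Let $c'$ be the weight with entries $c_i'=c_is_i^{p-1}(T)$. By the convexity of $s\mapsto s^p$,
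$$f_c(z)-f_c(0)\ge p\big(\|X(z)\|_{c',1}-\|T\|_{c',1}\big).$$
The conclusion follows from Lemma \ref{L1}.

\medskip\noindent\textit{Case 2.} Suppose $p=1$. If $b\le0$, apply Lemma \ref{L1} to a weight $c\in C$ with $\|T\|_{c,1}=a$. So assume $b>0$.

Since $C$ is finite, there is an open disc in $\{0<|z|<\varepsilon\}$ on which a fixed $c\in C$ attains the maximum. Shrink it around a point where the number of distinct singular values of $X(z)$ is largest. Then the multiplicities of the singular values are constant on the disc. After multiplying $S$ by a unimodular scalar and applying a unitary equivalence, we may assume that the center of the disc is $t_0>0$ and that $X(t_0)$ is diagonal with nonnegative nonincreasing entries.

Put $Q_k=I_k\oplus0$, $c_{N+1}=0$ and $G=\diag(c)=\sum_k(c_k-c_{k+1})Q_k$. For $0\le t<\varepsilon$,
$$\re\tr GX(t)\le\sum_{k=1}^N(c_k-c_{k+1})\|X(t)\|_{(1,k)}=\|X(t)\|_{c,1}\le a+bt.$$
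The two ends are affine in $t$ and agree at the interior point $t_0$, so they agree for all such $t$. Therefore
\begin{equation}\label{kyfan}
\re\tr Q_kX(t)=\|X(t)\|_{(1,k)}\quad\hbox{whenever }c_k>c_{k+1}\hbox{ and }0\le t<\varepsilon.
\end{equation}
For such $k$ and $t$, the functions $\re\tr Q_kYX(t)$ and $\re\tr Q_kX(t)Y$ of a unitary matrix $Y$ are maximal at $Y=I$. Differentiating, we see that $X(t)Q_k$ and $Q_kX(t)$ are Hermitian. Hence $X(t)Q_k=Q_kX(t)Q_k=Q_kX(t)$. So $T$ and $S$ are block diagonal, with one block for each maximal set $J$ of indices on which $c$ is constant.

By continuity and the constancy of the multiplicities, for $z$ near $t_0$ the block of $X(z)$ indexed by $J$ has the singular values $s_i(X(z))$, $i\in J$. Thus
\begin{equation}\label{trid}
\|GT+zGS\|_{\rm tr}=a+b|z|
\end{equation}
for $z$ near $t_0$. The trace norm of $Y=GX(z)$ is real analytic in $z$ wherever $\rank Y$ is maximal, because it is a contour integral of $\sqrt\lambda\,\tr(\lambda I-Y^*Y)^{-1}$ around the positive eigenvalues of $Y^*Y$. So both sides of (\ref{trid}) are continuous on $\mathbb C$ and real analytic outside a finite set. It follows that (\ref{trid}) holds for all $z\in\mathbb C$.

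With $A=GT$ and $B=GS$, we now have $\|A\|_{\rm tr}=a$, $\|B\|_{\rm tr}=b$ and $\|A\pm B\|_{\rm tr}=a+b$. This is known to force orthogonality (compare \cite[Lemma 2.2]{FHLS}), and we recall why. Choose unitary $Y_\pm$ with $Y_\pm(A\pm B)$ positive semidefinite. Taking traces shows that $Y_\pm A$ and $\pm Y_\pm B$ are positive semidefinite, so $\pm\tr A^*B\ge0$. Hence $\tr A^*B=0$ and $(Y_+A)(Y_+B)=0$, which gives $A^*B=AB^*=0$.

Let $k$ be the number of positive entries of $c$, and write $T=T_1\oplus T_2$ and $S=S_1\oplus S_2$ with $T_1,S_1\in M_k$. The matrix $\diag(c_1,\ldots,c_k)$ is positive definite and commutes with $T_1$ and $S_1$. Thus $T_1^*S_1=T_1S_1^*=0$. Since $b>0$, we have $S_1\ne0$, so $\rank T_1<k$. By (\ref{kyfan}) with $t=0$,
$$\|T_1\|_{\rm tr}+s_1(T_2)\le\|T\|_{(1,k)}=\re\tr T_1\le\|T_1\|_{\rm tr}.$$
Hence $T_2=0$, and $T^*S=TS^*=0$. The conclusion follows, since $u$ lies in the range of $T$ and $v$ lies in the range of $T^*$.
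\end{proof}

Theorem \ref{T1} is the case $q=2$ of Theorem \ref{T3} below. We close this section with the counterexample.

\medskip\noindent{\bf Proof of Theorem \ref{T2}.}
(a) Let $N=mn$ and
$$C_0=\Big\{(1-a_1^2,\ldots,1-a_N^2):\ 0\le a_1\le\cdots\le a_N,\ \sum_ia_i=1\Big\}.$$
This is a weight set. If $X$ is invertible, the Cauchy--Schwarz inequality gives $\sum_ia_i^2s_i^2(X)\ge\|X^{-1}\|_F^{-2}$, with equality when $a_i$ is proportional to $s_i^{-2}(X)$. If $X$ is singular, the sum vanishes for $a=e_N$. Hence $\nu=\|\cdot\|_{C_0,2}$.

For $1\le p\le2$ we have $2/p\ge1$, so $\|\cdot\|_{C_0,2/p}$ is a unitarily invariant norm. It equals $\|\cdot\|_{C,1}$ for some weight set $C$, and then
$$\nu(X)^p=\|(X^*X)^{p/2}\|_{C_0,2/p}=\|(X^*X)^{p/2}\|_{C,1}=\|X\|_{C,p}^p.$$
Finally, $\nu(E_{11}\otimes E_{11})=1$, whereas $\nu(I_m\otimes I_n)^2=N-1/N\neq N$.

(b) We have $\phi_0(A\otimes B)=A\otimes B-2AE_{11}\otimes E_{11}B$. So $\phi_0$ changes the sign of the entries $a_{ij}b_{kl}$ with $j=k=1$ and fixes the other entries. It is therefore bijective and preserves the Frobenius norm. Since $W$ is unitary, $\phi_0(A\otimes B)$ is invertible exactly when $A\otimes B$ is. In that case
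$$\phi_0(A\otimes B)^{-1}=(I_m\otimes B^{-1})W(A^{-1}\otimes I_n)=A^{-1}\otimes B^{-1}-2E_{11}A^{-1}\otimes B^{-1}E_{11}.$$
This matrix differs from $(A\otimes B)^{-1}$ only in the signs of some entries, so the two have the same Frobenius norm. Hence $\nu(\phi_0(A\otimes B))=\nu(A\otimes B)$.

Now take $A=E_{11}+E_{12}$ and $B=E_{11}+E_{21}$. Then $A\otimes B$ has rank one, while $\phi_0(A\otimes B)$ contains the invertible submatrix $\left[\begin{smallmatrix}-1&1\\1&1\end{smallmatrix}\right]$. A map of the form (\ref{form}) preserves the rank of tensor products, so $\phi_0$ is not of that form.\qed

\begin{Remark}\rm
The map $\phi_0$ preserves the Frobenius norm because both $W$ and its partial transpose are unitary. This is the biunitarity condition familiar from commuting squares \cite{JS}. Since $\phi_0$ also preserves $|\det|$ on tensor products, it satisfies (\ref{pres}) for
$$\big(\|X\|_F^{2N}+\varepsilon|\det X|^2\big)^{1/(2N)}.$$
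For small $\varepsilon>0$ this is a norm, because its square is homogeneous of degree two and is $C^2$-close to $\|X\|_F^2$ near the unit sphere. So there are counterexamples that are real analytic away from $0$ and arbitrarily close to the Frobenius norm.
\end{Remark}

\section{Multipartite system}

Throughout this section, $q\ge2$ and $n_1,\ldots,n_q\ge2$ are integers, and $N=n_1\cdots n_q$. A \emph{product} is a matrix $A_1\otimes\cdots\otimes A_q$ with $A_t\in M_{n_t}$. A \emph{preserver} of a norm $\|\cdot\|$ on $M_N$ is a linear map $\phi:M_N\to M_N$ with $\|\phi(P)\|=\|P\|$ for every product $P$. We call $\phi$ \emph{standard} if there are unitary $U,V\in M_N$ such that
$$\phi(A_1\otimes\cdots\otimes A_q)=U(\varphi_1(A_1)\otimes\cdots\otimes\varphi_q(A_q))V$$
for all products, where each $\varphi_t$ is the identity or the transposition. Standard maps preserve the singular values of products, so they are preservers of every unitarily invariant norm. We call such a norm \emph{rigid} if it has no other preservers.

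\begin{theorem}\label{T3}
Let $1\le p<\infty$, and let $C\subset\mathbb R^N$ be a weight set such that $\|\cdot\|_{C,p}$ is not a multiple of the Frobenius norm. If $p>2$ or $C$ is finite, then $\|\cdot\|_{C,p}$ is rigid. In particular, the $(p,k)$-norm is rigid whenever $(p,k)\ne(2,N)$.
\end{theorem}

The counterexample also carries over. Define $\nu$ on $M_N$ by (\ref{nu}), and apply (\ref{twist}) to the first two factors and the identity to the others. Both $\|X\|_F$ and $\|X^{-1}\|_F$ are multiplicative under tensor products, so this is a nonstandard preserver of $\nu$.

The case $p>2$ of Theorem \ref{T3} will follow from a more general criterion.

\begin{theorem}\label{T4}
Let $\|\cdot\|$ be a unitarily invariant norm on $M_N$ with $\|E_{11}\|=1$, and put $\kappa=\|I_N\|/\sqrt N$. Suppose that $\|X\|\ne\|X\|_F$ whenever $\rank X\ge2$, and that one of the following holds:
\begin{itemize}
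\item[\rm(a)] $\kappa\|X\|_F\le\|X\|\le\|X\|_F$ for all $X\in M_N$;
\item[\rm(b)] $\|X\|_F\le\|X\|\le\kappa\|X\|_F$ for all $X\in M_N$.
\end{itemize}
Then $\|\cdot\|$ is rigid.
\end{theorem}

We need some notation. Let $\mathcal I=\prod_{t=1}^q\{1,\ldots,n_t\}$, and identify $\mathbb R^{\mathcal I}$ with $\mathbb R^N$. For $x=(x^1,\ldots,x^q)$ with $x^t\in\mathbb C^{n_t}$ and $\bi=(i_1,\ldots,i_q)\in\mathcal I$, write $x_\bi=x^1_{i_1}\cdots x^q_{i_q}$. Given a linear map $\phi$, put
$$T_\bi=\phi(E_{i_1i_1}\otimes\cdots\otimes E_{i_qi_q}),\qquad
\Phi(x)=\phi(\diag(x^1)\otimes\cdots\otimes\diag(x^q))=\sum_{\bi\in\mathcal I}x_\bi T_\bi.$$
We say that a norm is \emph{Euclidean in the $t$-th factor} if, for each choice of the other factors, $\|A_1\otimes\cdots\otimes A_q\|$ depends on $A_t$ only through $\|A_t\|_F$.

\begin{lemma}\label{L3}
Let $\|\cdot\|$ be a unitarily invariant norm on $M_N$ that is not Euclidean in any factor. If, for every preserver, all the matrices $T_\bi$ have rank one, then $\|\cdot\|$ is rigid.
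\end{lemma}

\begin{proof}
Let $\phi$ be a preserver. If $U_0$ and $V_0$ are products of unitary matrices, then $X\mapsto\phi(U_0XV_0)$ is also a preserver. Hence $\phi$ maps every product of rank one to a matrix of rank one.

On matrices of rank one, $\|\cdot\|$ is a fixed multiple of $\|\cdot\|_F$. So the sesquilinear form $\tr\phi(Y)^*\phi(X)-\tr Y^*X$ vanishes when $X=Y=\bigotimes_tu_tv_t^T$. Polarizing successively in the $2q$ vectors $u_t,v_t$ shows that the form is zero. Thus $\phi$ preserves the Frobenius norm on all of $M_N$.

By \cite[Theorem 1.1]{HSS}, a linear map on $M_N$ that sends products of rank one to matrices of rank one has the form $\phi(X)=U\mathcal R(X)V$. Here
$$\mathcal R(A_1\otimes\cdots\otimes A_q)=\bigotimes_{t\in P_1}A_t\otimes\bigotimes_{t\in P_2}A_t^T\otimes\bigotimes_{t\in P_3}\vect(A_t)\otimes\bigotimes_{t\in P_4}\vect(A_t)^T$$
for a partition of $\{1,\ldots,q\}$ into possibly empty sets $P_1,\ldots,P_4$, the column $\vect(A)$ lists the entries of $A$, and $U,V$ are matrices of suitable sizes.

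The map $\mathcal R$ rearranges entries, so it is a Frobenius isometry onto some $M_{a,b}$ with $ab=N^2$. Hence $\|UYV\|_F=\|Y\|_F$ for all $Y\in M_{a,b}$. Taking $Y$ of rank one, we see that after a rescaling both $U\in M_{N,a}$ and $V^T\in M_{N,b}$ have orthonormal columns. Thus $a,b\le N$, so $a=b=N$ and $U,V$ are unitary.

If $t\in P_3\cup P_4$, then the singular values of $\phi(A_1\otimes\cdots\otimes A_q)$ depend on $A_t$ only through $\|A_t\|_F$. The norm would then be Euclidean in the $t$-th factor. So $P_3$ and $P_4$ are empty. Reordering the tensor factors is a permutation similarity, and hence $\phi$ is standard.
\end{proof}

The next two lemmas handle $p=2$. The first reduces the problem to one about nonnegative vectors, and the second solves that problem. For $u\in\mathbb R^N$, let $u_{[1]}\ge\cdots\ge u_{[N]}$ be its entries in decreasing order. For a finite weight set $C$, define
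\begin{equation}\label{g}
g(u)=\max_{c\in C}\sum_{l=1}^Nc_lu_{[l]}=\max_{c\in C}\ \max_{\pi}\sum_{l=1}^Nc_lu_{\pi(l)},
\end{equation}
where $\pi$ runs over all permutations. Thus $g$ is permutation invariant and is the maximum of finitely many linear forms. A \emph{product vector} is a vector $y=y^1\otimes\cdots\otimes y^q$ with each $y^t\in\mathbb R^{n_t}$ nonnegative.

\begin{lemma}\label{L4}
Let $C$ be finite and let $\phi$ be a preserver of $\|\cdot\|_{C,2}$. Then there is an entrywise nonnegative $N\times N$ matrix $L$, with columns indexed by $\mathcal I$, such that
\begin{itemize}
\item[\rm(a)] $g(Ly)=g(y)$ for every product vector $y$;
\item[\rm(b)] column $\bi$ of $L$ has at least $\rank T_\bi$ nonzero entries.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R=\mathbb C[x,\bar x]$ be the polynomial ring in the coordinates of $x$ and their conjugates, and let $K$ be its field of fractions. Factor
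$$\chi(\lambda)=\det(\lambda I-\Phi(x)^*\Phi(x))=\chi_1(\lambda)\cdots\chi_h(\lambda)$$
into monic irreducible polynomials in $R[\lambda]$, with repetitions allowed. By Gauss's lemma, each $\chi_j$ is irreducible over $K$. Write
$$\chi_j(\lambda)=\lambda^{d_j}-d_j\tau_j\lambda^{d_j-1}+\cdots,\qquad\tau_j\in R.$$
For each $x$, the eigenvalues of $\Phi(x)^*\Phi(x)$ fall into groups of sizes $d_1,\ldots,d_h$, and $\tau_j(x)\ge0$ is the mean of the $j$-th group. Let $\tau(x)\in\mathbb R^N$ be the vector in which each $\tau_j(x)$ is listed $d_j$ times.

For each $t$, the polynomial $\chi$ is homogeneous in the variables $(\lambda,x^t)$, and also in the variables $(\lambda,\bar x^t)$. Its factors inherit these properties. So $\tau_j$ is linear in each $x^t$ and in each $\bar x^t$, and we can write
$$\tau(x)=\sum_{\bi,\bj\in\mathcal I}x_\bi\bar x_\bj\,\theta_{\bi\bj}\quad\hbox{with }\theta_{\bi\bj}\in\mathbb C^N.$$
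Let $L$ have the columns $\theta_{\bi\bi}=\tau(e_{i_1},\ldots,e_{i_q})$. Then $L$ is nonnegative. A group of nonnegative eigenvalues with mean zero consists of zeros, so (b) holds.

Put $y_\bi=|x_\bi|^2$. Every product vector arises in this way. The mean of $\tau(x)$ over all sign changes of the coordinates of $x$ is $Ly$, and these sign changes do not affect $y$. Averaging the entries of a vector in groups does not increase the convex, permutation invariant function $g$. Hence $g(\tau(x))\le\|\Phi(x)\|_{C,2}^2=g(y)$. Averaging over signs gives
$$g(Ly)\le g(y).$$

For the reverse inequality, let $\mu_1(x)\ge\cdots\ge\mu_N(x)$ be the eigenvalues of $\Phi(x)^*\Phi(x)$. Every nonempty open set of points $x$ contains a ball $\Omega$ with the following properties:
\begin{itemize}
\item the multiplicities of the eigenvalues are constant on $\Omega$, so the $\mu_l$ are real analytic there;
\item a fixed $c\in C$ attains the maximum defining $\|\Phi(x)\|_{C,2}$ on $\Omega$;
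\item $g(y)=\ell(y)$ on $\Omega$ for a fixed linear form $\ell$.
\end{itemize}
The last two can be arranged because the maxima are over finite sets. On $\Omega$ we have
\begin{equation}\label{rel}
\sum_{l=1}^Nc_l\mu_l=\ell(y),\quad\hbox{where }\ell(y)\in R.
\end{equation}
The complex-valued real analytic functions on $\Omega$ form an integral domain containing $R$. Inside its field of fractions, $K'=K(\mu_1,\ldots,\mu_N)$ is a finite extension of $K$ in which $\chi(\lambda)=\prod_l(\lambda-\mu_l)$. So the $\mu_l$ can be distributed among the $\chi_j$, with $d_j$ roots for $\chi_j$.

The normalized trace $[K':K]^{-1}\operatorname{Tr}_{K'/K}$ is $K$-linear, fixes $K$, and sends each root of the irreducible polynomial $\chi_j$ to $\tau_j$. Applying it to (\ref{rel}) gives the polynomial identity
$$\sum_{l=1}^Nc_l\,\tau(x)_{\pi(l)}=\ell(y)$$
for some permutation $\pi$. This identity holds for all $x$, so we may average it over signs to get $\sum_lc_l(Ly)_{\pi(l)}=\ell(y)$. By (\ref{g}), $g(Ly)\ge\ell(y)=g(y)$ on $\Omega$. The union of the balls $\Omega$ is dense, and (a) follows by continuity.
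\end{proof}

\begin{lemma}\label{L5}
Let $C$ be finite with $\max_{c\in C}c_1=1$. Let $r$ be the largest number of entries equal to $1$ in a weight of $C$, and suppose $r<N$. If an entrywise nonnegative $N\times N$ matrix $L$ satisfies $g(Ly)=g(y)$ for every product vector $y$, then each column of $L$ has exactly one nonzero entry.
\end{lemma}

\begin{proof}
Let $\bo$ be the all-ones vector. For $u\ge0$ we have
$$\frac{g(\bo)}N\sum_lu_l\le g(u)\le\sum_lu_l.$$
Since $g(Le_\bi)=g(e_\bi)=1$, each column sum of $L$ is at least $1$. Since $g(L\bo)=g(\bo)$, the sum of all entries of $L$ is at most $N$. Hence every column sum is $1$. Put
$$\delta(u)=\sum_lu_l-g(u)=\min_{c\in C}\sum_l(1-c_l)u_{[l]}.$$
Then $\delta(Ly)=\delta(y)$ for every product vector $y$. With $\eta=\min_{c\in C}(1-c_{r+1})>0$, we have
\begin{equation}\label{delta}
\eta\,u_{[r+1]}\le\delta(u)\le Nu_{[r+1]}\quad\hbox{for all }u\ge0.
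\end{equation}
Therefore, for every product vector $y$,
\begin{equation}\label{comp}
\frac\eta N\,y_{[r+1]}\le(Ly)_{[r+1]}\le\frac N\eta\,y_{[r+1]}.
\end{equation}

For $J\subset\mathcal I$, let $\Gamma(J)$ be the set of rows of $L$ that have a nonzero entry in some column belonging to $J$. Consider $w=(w^1,\ldots,w^q)$ with $w^t\in\mathbb R^{n_t}$, and suppose that the numbers $w_\bi=\sum_tw^t_{i_t}$ are distinct. Let $J_k(w)$ be the set of the $k$ indices with the smallest values $w_\bi$.

Take the product vector $y_\bi=\varepsilon^{w_\bi}$ and let $\varepsilon\downarrow0$. The ratio $(Ly)_l/y_{[r+1]}$ tends to infinity for $l\in\Gamma(J_r(w))$, and it tends to zero for $l\notin\Gamma(J_{r+1}(w))$. So (\ref{comp}) implies
\begin{equation}\label{jump}
|\Gamma(J_r(w))|\le r<|\Gamma(J_{r+1}(w))|.
\end{equation}

Fix $\bi_1\in\mathcal I$. Choose $w$ whose coordinates are linearly independent over $\mathbb Q$, such that $w_{\bi_1}$ is the smallest of the $w_\bi$. Enumerate $\mathcal I$ so that $w_{\bi_1}<\cdots<w_{\bi_N}$. We claim that
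\begin{equation}\label{new}
\Gamma(\{\bi_k\})\not\subset\Gamma(J_{k-1}(w))\quad\hbox{for }2\le k\le r.
\end{equation}
To see this, we move $\bi=\bi_k=(i_1,\ldots,i_q)$ to position $r+1$ while keeping its predecessors ahead of it. For $\theta\ge0$, let $w(\theta)$ be obtained by adding $\theta$ to $w^t_{i_t}$ for every $t$. For $\bj\ne\bi$, let $d(\bi,\bj)$ be the number of positions in which $\bi$ and $\bj$ differ. Then
$$w(\theta)_\bj<w(\theta)_\bi\quad\hbox{if and only if}\quad\theta>\frac{w_\bj-w_\bi}{d(\bi,\bj)}.$$
The fraction is a rational combination of the coordinates of $w$. Its positive coefficients occur exactly at the coordinates $w^t_{j_t}$ with $j_t\ne i_t$, so they determine $\bj$. The $N-1$ fractions are therefore distinct. As $\theta$ increases, the set of predecessors of $\bi$ grows one element at a time from $J_{k-1}(w)$ to $\mathcal I\setminus\{\bi\}$. It has exactly $r$ elements on some open interval.

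Choose $\theta$ in that interval such that all the $w(\theta)_\bj$ are distinct, which excludes only finitely many values. Then
$$J_{k-1}(w)\subset J_r(w(\theta))\quad\hbox{and}\quad J_{r+1}(w(\theta))=J_r(w(\theta))\cup\{\bi\}.$$
Applying (\ref{jump}) to $w(\theta)$ proves (\ref{new}).

By (\ref{jump}) and (\ref{new}),
$$r\ge|\Gamma(J_r(w))|\ge|\Gamma(\{\bi_1\})|+r-1.$$
So column $\bi_1$ has at most one nonzero entry. It has exactly one, because its sum is $1$.
\end{proof}

We can now prove the two theorems.

\medskip\noindent{\bf Proof of Theorem \ref{T4}.}
Compare $E_{11}$ with $(E_{11}+E_{22})/\sqrt2$ in the $t$-th factor, taking $E_{11}$ in all other factors. The first product has norm $1$ and the second does not. So the norm is not Euclidean in any factor.

Let $\phi$ be a preserver and assume (a). Then $\|T_\bi\|_F\ge\|T_\bi\|=1$ for every $\bi$. If all coordinates of $x$ are $\pm1$, then
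$$\kappa\|\Phi(x)\|_F\le\|\Phi(x)\|=\|I_N\|=\kappa\sqrt N.$$
The mean of $\|\Phi(x)\|_F^2$ over these $x$ is $\sum_\bi\|T_\bi\|_F^2$, so this sum of $N$ terms is at most $N$. Hence $\|T_\bi\|_F=1=\|T_\bi\|$ for every $\bi$. Under (b), the same argument applies with the inequalities reversed. In both cases every $T_\bi$ has rank one, and Lemma \ref{L3} completes the proof.\qed

\medskip\noindent{\bf Proof of Theorem \ref{T3}.}
Write $\|\cdot\|=\|\cdot\|_{C,p}$, and rescale $C$ so that $\max_{c\in C}c_1=1$. Then $\|E_{11}\|=1$. We consider three cases.

\medskip\noindent\textit{Case 1.} Suppose $p>2$. Then $\|X\|\le\|X\|_{(p,N)}\le\|X\|_F$, and the last inequality is strict when $\rank X\ge2$. Chebyshev's sum inequality and the power mean inequality give
$$\sum_ic_is_i^p(X)\ge\Big(\sum_ic_i\Big)\frac1N\sum_is_i^p(X)\ge\Big(\sum_ic_i\Big)\Big(\frac{\|X\|_F^2}N\Big)^{p/2}.$$
Maximizing over $c\in C$, we get $\|X\|\ge\|I_N\|\,\|X\|_F/\sqrt N$. So Theorem \ref{T4}(a) applies.

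\medskip\noindent\textit{Case 2.} Suppose $p=2$ and $C$ is finite. Let $r$ be as in Lemma \ref{L5}. Since the norm is not the Frobenius norm, $1\le r<N$. By Lemmas \ref{L4} and \ref{L5}, for every preserver each $T_\bi$ has rank at most one. It is nonzero because $\|T_\bi\|=1$.

By Lemma \ref{L3}, it remains to show that the norm is not Euclidean in any factor $t$. By (\ref{delta}), $\|X\|=\|X\|_F$ exactly when $\rank X\le r$. Choose nonzero matrices $A_s$, $s\ne t$, such that $\rho=\prod_{s\ne t}\rank A_s$ is as large as possible subject to $\rho\le r$. If they are all invertible, then $n_t\rho=N>r$. Otherwise, raising one of their ranks by one replaces $\rho$ by a number in $(r,2\rho]$, so again $n_t\rho>r$. Hence the norm of $A_1\otimes\cdots\otimes A_q$ equals its Frobenius norm for $A_t=E_{11}$, but not for $A_t=I_{n_t}/\sqrt{n_t}$, as required.

\medskip\noindent\textit{Case 3.} Suppose $1\le p<2$ and $C$ is finite. Let $D$ and $D'$ be diagonal matrices with disjoint supports. By (\ref{g}), $\|D+zD'\|^p$ is the maximum of finitely many affine functions of $|z|^p$. So there are $a,b\in\mathbb R$ with
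\begin{equation}\label{aff}
\|D+zD'\|^p=a+b|z|^p\quad\hbox{for all small }z\in\mathbb C.
\end{equation}
The function $(1+|z|^2)^{p/2}$ is not of this form. Taking $E_{11}+zE_{22}$ in one factor and $E_{11}$ in the others, we see that the norm is not Euclidean in any factor.

Let $\phi$ be a preserver. As in the treatment of the spectral norm in \cite{FHLS}, we follow the leading singular vectors. We claim that
\begin{equation}\label{kill}
T_\bj v=0\quad\hbox{and}\quad T_\bj^*u=0\quad\hbox{for all }\bj\ne\bi\hbox{ and every leading pair }(u,v)\hbox{ of }T_\bi.
\end{equation}
By symmetry, we may take $\bi=(1,\ldots,1)$. After a unitary equivalence, $T_\bi=\sigma I_h\oplus T'$, where $\sigma>0$ and all singular values of $T'$ are less than $\sigma$.

We use induction on the last position $t$ with $j_t\ne1$. Suppose that (\ref{kill}) holds for all $\bj\ne\bi$ with $j_t=\cdots=j_q=1$; this is vacuous for $t=1$. Let $x^1,\ldots,x^{t-1}$ have first coordinate $1$ and all other coordinates small. For $2\le l\le n_t$, put
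$$T=\Phi(x^1,\ldots,x^{t-1},e_1,e_1,\ldots,e_1)\quad\hbox{and}\quad S=\Phi(x^1,\ldots,x^{t-1},e_l,e_1,\ldots,e_1).$$
By the induction hypothesis, $T=\sigma I_h\oplus T''$ with $T''$ close to $T'$. So every leading pair $(u,v)$ of $T_\bi$ is a leading pair of $T$.

The matrix $T+zS$ is the image under $\phi$ of a product $D+zD'$, where $D$ and $D'$ are diagonal with disjoint supports. By (\ref{aff}) and Lemma \ref{L2}, $Sv=0$ and $S^*u=0$. These identities hold for all small values of the free coordinates of $x^1,\ldots,x^{t-1}$. Comparing coefficients gives (\ref{kill}) for all $\bj$ with $j_t=l$ and $j_{t+1}=\cdots=j_q=1$. This proves the claim.

For each $\bi$, choose a leading pair $(u_\bi,v_\bi)$ of $T_\bi$. Then $T_\bi v_\bi\ne0$, and $T_\bi v_\bj=0$ for $\bj\ne\bi$. So the $N$ vectors $v_\bj$ are linearly independent, and $T_\bi$ annihilates $N-1$ of them. Hence every $T_\bi$ has rank one, and Lemma \ref{L3} completes the proof.\qed

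\begin{corollary}\label{C2}
For $p>2$ and any weight set $C$, the dual norm of $\|\cdot\|_{C,p}$ is rigid.
\end{corollary}

\begin{proof}
Normalize $\|\cdot\|=\|\cdot\|_{C,p}$ as above, and let $\|\cdot\|'$ be its dual. Dualizing condition (a) of Theorem \ref{T4} gives $\|Y\|_F\le\|Y\|'\le\kappa^{-1}\|Y\|_F$. We have $\|E_{11}\|'=1$, since $|x_{11}|\le\|X\|$ for all $X$. Also $\|I_N\|'\ge N/\|I_N\|=\kappa^{-1}\sqrt N$, so equality holds. If $\rank Y\ge2$, then $\|Y\|'\ge\|Y\|_F^2/\|Y\|>\|Y\|_F$. So Theorem \ref{T4}(b) applies.
\end{proof}

Finally, give the set of unitarily invariant norms on $M_N$ the topology of uniform convergence on the Frobenius unit sphere. It is a Baire space, being the complement of $0$ in the complete metric space of unitarily invariant seminorms.

\begin{corollary}\label{C3}
The rigid norms form a dense $G_\delta$ subset of the unitarily invariant norms on $M_N$.
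\end{corollary}

\begin{proof}
Every unitarily invariant norm is $\|\cdot\|_{C,1}$ for some weight set $C$. It is a limit of norms $\|\cdot\|_{C',1}$ with $C'\subset C$ finite. These are not multiples of the Frobenius norm, by (\ref{aff}), so they are rigid by Theorem \ref{T3}. This proves density.

The standard maps form a compact set. Hence the nonstandard linear maps on $M_N$ form a countable union of compact sets $\mathcal K_j$. By compactness, the set of norms having a preserver in $\mathcal K_j$ is closed. The norms that are not rigid form the union of these closed sets.
\end{proof}

\section{Conclusion and remarks}

The linear preservers of the $(p,k)$-norm of tensor products of square matrices are now known for all $p$ and $k$ and for any number of factors. They are standard unless the norm is the Frobenius norm. The same holds for the weighted norms $\|\cdot\|_{c,p}$ and for maxima of finitely many of them with a common exponent. For $p>2$ it holds for arbitrary weight sets and for the dual norms. Theorem \ref{T2} shows that the last range cannot be extended to any $p\le2$ for arbitrary weight sets, and that Sourour's theorem has no unrestricted analogue for tensor products.

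The proofs do not use the eigenvalue inequality of \cite{HSZ}. For $p>2$ we average over signs, for $p<2$ we study the behavior of a pencil near the origin, and for $p=2$ we factor the characteristic polynomial and pass to a problem about nonnegative matrices.

We have not described all rigid norms; Corollary \ref{C3} says only that the exceptions form a meager set. One specific question is suggested by the counterexample. The norm $\nu$ agrees with the Frobenius norm on all singular matrices. So does the $(2,N-1)$-norm, which is rigid. We do not know whether every non-rigid norm $\|\cdot\|_{C,2}$ must agree with a multiple of the Frobenius norm on the singular matrices.

\end{document}
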